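\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\A{\mathcal A}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\GL{\operatorname{GL}}
\newcommand\diag{\operatorname{diag}}
\newcommand\rf{\mathrm{ref}}

\begin{document}

\title[Restricting invariants to arbitrary subspaces]
{Restricting invariants of unitary reflection groups to arbitrary subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Unitary reflection groups, invariants, reflection arrangements,
eigenspaces}
\subjclass[2010]{Primary 20F55; Secondary 13A50}

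\begin{abstract}
Let $G$ be an irreducible unitary reflection group on $V$, let $X$ be a
subspace of $V$, and let $C$ be the group induced on $X$ by its stabilizer.
For intersections of reflecting hyperplanes, Amend, Berardinelli, Douglass,
and R\"ohrle showed that all $C$-invariant polynomials extend to
$G$-invariants exactly when $G$ and $C$ cut out the same arrangement in $X$
and the exponents of $C$ are exponents of $G$. We prove that these conditions
are sufficient for every subspace of dimension at least two, with a
refinement of the exponent condition that is needed only for certain
eigenspaces when $G=G(r,p,n)$. The refined conditions are necessary and
sufficient for every intersection of eigenspaces of elements normalizing $G$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $G\subseteq\GL(V)$ is a finite unitary reflection group and $X$ is a
subspace of the complex vector space $V$. Write $N_X$ and $Z_X$ for the
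setwise and pointwise stabilizers of $X$ in $G$, and regard $C_X=N_X/Z_X$ as
a subgroup of $\GL(X)$. We study the surjectivity of the restriction map
\[
\rho_X\colon\CC[V]^G\to\CC[X]^{C_X}.
\]
Our main result, Theorem~\ref{main}, gives a combinatorial sufficient
condition that applies to all subspaces of dimension at least two, and a
characterization for all intersections of eigenspaces of elements of the
normalizer of $G$.

Earlier results concern special subspaces. When $X$ is the fixed space of an
element of $G$, surjectivity was characterized by Douglass and R\"ohrle
\cite{DR} for Coxeter groups, following Richardson \cite{Ri}, and by Amend,
Berardinelli, Douglass, and R\"ohrle \cite{ABDR} in general. Lehrer and
Springer \cite{LS1,LS2}, extending \cite{Sp}, proved surjectivity for maximal
eigenspaces. Coxeter planes and foldings such as $H_4\subset E_8$ (see
\cite{Mu}) give further examples. Our theorem covers all of these. Its proof
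uses the theorem of \cite{ABDR} and the Shephard--Todd classification, but no
further machine computation. The main new ingredients are a rigidity
statement, which bounds the field of definition of $X$, and a classification
of the orbits of reflection groups whose differences are roots.

The results are stated in \S\ref{s:state}. In \S\ref{s:prelim} we treat
eigenspaces and prove the rigidity statement. The proof is completed in
\S\ref{s:inf} for the groups $G(r,p,n)$ and in \S\ref{s:exc} for the
exceptional groups.

\section{Statement of the main results}\label{s:state}

For a finite linear group $C$, let $C^\rf$ be the subgroup generated by its
reflections, $\exp(C)$ the multiset of exponents of $C^\rf$, and $\A(C)$ the
set of its reflecting hyperplanes, or \emph{mirrors}. A \emph{root} is a
linear form whose kernel is a mirror, and a \emph{flat} is an intersection of
mirrors. Put
\[
\A(G)^X=\{\,M\cap X\mid M\in\A(G),\ X\not\subseteq M\,\}.
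\]
Pointwise stabilizers are generated by reflections \cite{St}, so
$\A(C_X)\subseteq\A(G)^X$. We call $X$ \emph{tight} if $\A(C_X)=\A(G)^X$.

The image of $\rho_X$ is the coordinate ring of $GX/G$, and its normalization
is $\CC[X]^{C_X}$ (see \cite{Ri} and \cite[\S2]{ABDR}). So the image
determines $C_X$, and $\rho_X$ is surjective if and only if $GX/G$ is normal.
Moreover, $GX/G$ is smooth if and only if $\rho_X$ is surjective and
$C_X=C_X^\rf$. We use the following result.

\begin{theorem}[{\cite[Theorems 2.1 and 3.5]{ABDR}}]\label{old}
Let $G$ be irreducible and let $X$ be a flat. Then $\rho_X$ is surjective if
and only if $X$ is tight and $\exp(C_X)\subseteq\exp(G)$. If $X$ is tight,
then $C_X=C_X^\rf$.
\end{theorem}

\begin{remark}
Irreducibility is not assumed in the arXiv version of \cite{ABDR}, but it is
needed. For $G=G(4,2,3)\times\{\pm1\}$ and $X=\CC(1,1,1,0)$ both conditions
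hold, while the image of $\rho_X$ is $\CC[t^4,t^6]$.
\end{remark}

Let $R=\CC[V]^G$. A finite group $\Gamma\subseteq\GL(V)$ normalizing $G$ acts
on the graded space $R_+/R_+^2$. Let $\exp(G,\Gamma)\subseteq\exp(G)$ consist
of the degrees, each lowered by one, of a homogeneous basis of
$(R_+/R_+^2)^\Gamma$. For $G$ irreducible and $X\ne0$, let $\Gamma_X$ be the
pointwise stabilizer of $X$ in the normalizer of $G$ in $\GL(V)$. It is
finite by Schur's lemma. Set
\[
\exp_X(G)=\exp(G,\Gamma_X).
\]

\begin{theorem}\label{main}
Let $G$ be an irreducible unitary reflection group on $V$ and let $X\ne0$ be
a subspace. Consider the conditions
\begin{equation}\label{cond}
\A(C_X)=\A(G)^X\quad\text{and}\quad\exp(C_X)\subseteq\exp_X(G).
\end{equation}
\begin{enumerate}
\item If $X$ is any subspace with $\dim X\ge2$ that satisfies \eqref{cond},
then $\rho_X$ is surjective and $C_X$ is a reflection group. In fact, a tight
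subspace with $\dim X\ge2$ has $GX/G$ smooth if and only if
$\exp(C_X)\subseteq\exp_X(G)$.
\item If $X$ is an intersection of eigenspaces of elements of the normalizer
of $G$, then $\rho_X$ is surjective if and only if \eqref{cond} holds, and in
that case $C_X$ is a reflection group.
\item One may replace $\exp_X(G)$ by $\exp(G)$ in \textup{(2)} when $X$ is an
intersection of eigenspaces of elements of $G$. One may do so in
\textup{(1)} unless $G=G(r,p,n)$ with $p>1$ and $X$ is an eigenspace of an
element of $G(r,1,n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be any unitary reflection group and let $X$ be the fixed space of a
finite group normalizing $G$, for instance any eigenspace of an element of
$G$. Then $GX/G$ is normal if and only if it is smooth.
\end{corollary}

Each restriction in the theorem is needed. We write
$\zeta_m=e^{2\pi i/m}$, $\omega=\zeta_3$, and $\mu_m=\langle\zeta_m\rangle$.

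\emph{Part \textup{(1)} fails for lines.} Let $G$ have type $B_3$ and let $X$
be a general line on which the quadratic invariant vanishes. Then
$\Gamma_X=1$ and the image of $\rho_X$ is $\CC[t^4,t^6]$. So $C_X=\mu_2$ and
\eqref{cond} holds.

\emph{Part \textup{(2)} fails for sums of two eigenspaces.} Let $G=S_6$ and
let $X$ be given by $x_j=\zeta_6^ju+\zeta_6^{2j}w$. The power sums of degrees
$2,\dots,6$ restrict to $0$, $6w^3$, $36u^2w^2$, $30u^4w$, $6(u^6+w^6)$. These
generate the third Veronese subring of $\CC[u^2,w]$. Thus $GX/G$ is normal and
singular, and \eqref{cond} fails by part (1).

\emph{The exception in part \textup{(3)} occurs.} Let $G$ have type $D_{6a}$
with $a\ge3$ odd, and let $X$ be spanned by $a$ copies of $(1,1,1,i,i,i)$ with
disjoint supports. The image of $\rho_X$ is generated by the symmetric
polynomials in $y_1^4,\dots,y_a^4$ and by $(y_1\cdots y_a)^6$. Hence
$C_X=G(4,2,a)$, the subspace is tight, and the degrees
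$4,8,\dots,4(a-1),2a$ are distinct degrees of $G$. But $(y_1\cdots y_a)^2$
does not extend.

We leave open whether a tight subspace outside the class in (2) can have
$GX/G$ normal but singular.

\section{Reductions and preliminary results}\label{s:prelim}

We fix a $G$-invariant hermitian form. Unless stated otherwise, $G$ is
irreducible and nontrivial. Degrees and fields of definition of reflection
groups are taken from \cite{LT}, and orbits of flats from
\cite[Appendix~C]{OT}.

By \cite{Sp}, a vector $v$ satisfies $gv=\zeta_dv$ for some $g\in G$ if and
only if all basic invariants of degree not divisible by $d$ vanish at $v$. The
maximal $\zeta_d$-eigenspaces are conjugate, and their dimension is the number
of degrees divisible by $d$. We also use the following consequence of the
finiteness of $V\to V/G$.

\begin{lemma}\label{coord}
At least $\dim X$ members of a set of basic invariants are nonzero on $X$. If
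exactly $\dim X$ are, then $GX/G$ is a coordinate subspace of $V/G$, so $C_X$
is a reflection group with the degrees of these members. \qed
\end{lemma}

\begin{lemma}\label{irr}
For any nonzero $v_1,v_2\in V$, some mirror contains neither. Consequently, if
$X\ne0$ is tight, then $C_X^\rf$ is irreducible on $X$.
\end{lemma}

\begin{proof}
The intersection of the mirrors not containing $v_1$ is a proper subspace. It
is stable under the reflections fixing $v_1$ and is fixed pointwise by the
others, so it is zero. If $X=X_1\oplus X_2$ is a $C_X^\rf$-stable
decomposition of a tight subspace, then every mirror of $G$ contains $X_1$ or
$X_2$. So one summand is zero.
\end{proof}

\subsection*{Intersections of eigenspaces}

For cyclic $\Gamma$, the subspace $E$ below is that of Lehrer and Springer
\cite{LS1,LS2}, and we adapt their argument (see also \cite{DL}). For the
relation between smaller eigenspaces and flats, compare Miller \cite{Mi}.

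\begin{proposition}\label{red}
Let $G$ be any reflection group, $\Gamma$ a finite group normalizing it, and
$X=\Fix(\Gamma)$. There is a tight subspace $E\supseteq X$ such that $\rho_E$
is surjective, $C_E$ is a reflection group with exponents $\exp(G,\Gamma)$,
and $X$ is a flat of $C_E$.
\end{proposition}

\begin{proof}
Choose basic invariants spanning a $\Gamma$-stable space. Then $\Gamma$ acts
linearly on $V/G$, so $T=(V/G)^\Gamma$ is an affine space whose coordinates
have the degrees of $(R_+/R_+^2)^\Gamma$. A vector lies over $T$ exactly when
its stabilizer $\Lambda$ in $G\Gamma$ satisfies $G\Lambda=G\Gamma$. So the
preimage of $T$ is the union of the spaces $\Fix(\Lambda)$ for subgroups
$\Lambda$ with $G\Lambda=G\Gamma$. Let $E=\Fix(\Lambda)$ be an irreducible
component containing $X$. As $T$ is irreducible, $G$ permutes the components
transitively. Hence $GE/G=T$, which gives the assertions on $\rho_E$ and
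$C_E$.

Let $K\in\A(G)^E$ and write $V=\Fix(Z_K)\oplus V'$ with $V'$ stable under
$Z_K$. Since $\Lambda$ normalizes $Z_K$, it preserves both summands, and so
$E=K\oplus(E\cap V')$. For $x\in K$ and $f\in R$, the form $df_x$ is
$Z_K$-invariant and therefore vanishes on $V'$. Thus the Jacobian of the basic
invariants of $C_E$ vanishes on $K$, and $K$ is a mirror of $C_E$.

Finally, each $\gamma\in\Gamma$ is $g\lambda$ with $g\in G$ and
$\lambda\in\Lambda$, and necessarily $g\in Z_X$. Hence $X=E\cap\Fix(Z_X)$,
which is a flat of $C_E$.
\end{proof}

Replacing $(G,V)$ by $(C_E,E)$ changes neither the image of $\rho_X$, nor
$C_X$, nor the restricted arrangement. A flat of $C_E$ is a product of flats
of its irreducible factors, so Corollary~\ref{cor} follows from
Theorem~\ref{old}.

\begin{proof}[Proof of Theorem \ref{main}\textup{(2)} and the first part of
\textup{(3)}]
If $X=\Fix(\Gamma)$, then $C_E$ is irreducible by Lemma~\ref{irr}. By
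Theorem~\ref{old}, $\rho_X$ is surjective if and only if $X$ is tight and
$\exp(C_X)\subseteq\exp(G,\Gamma)$, and tightness implies $C_X=C_X^\rf$.
Taking $\Gamma=\Gamma_X$ proves (2).

Now let $X=\bigcap_j\ker(g_j-\xi_j)$ with $g_j\in G$, and let $\Gamma$ be
generated by the $\xi_j^{-1}g_j$. Then $\exp(G,\Gamma)$ corresponds to the
degrees $d$ with $\xi_j^d=1$ for all $j$. If $X$ is tight, then $C_X$ is a
reflection group containing the scalars $\xi_j$, so all its degrees have this
property. Hence $\exp(C_X)\subseteq\exp(G)$ implies
$\exp(C_X)\subseteq\exp(G,\Gamma)$.
\end{proof}

For any $X$ with $GX/G$ smooth, $\rho_X$ maps $R_+/R_+^2$ onto the
corresponding space for $C_X$, on which $\Gamma_X$ acts trivially. So
$\exp(C_X)\subseteq\exp_X(G)$, and only the sufficiency in (1) and (3)
remains.

\emph{From now on $X$ is tight, $a=\dim X\ge2$, and $W=C_X^\rf$.} To prove
smoothness, it suffices to show that the image of $\rho_X$ is $\CC[X]^W$.

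\subsection*{Rigidity of tight subspaces}

Let $k_G$ and $k_W$ be the fields generated by the traces of $G$ on $V$ and of
$W$ on $X$. The two representations can be realized over these fields
\cite{Be}. Fix a $G$-stable $k_G$-form of $V$ and put $k=k_Gk_W$. Let
$F=\Fix(Z_X)$, the smallest flat containing $X$.

\begin{proposition}\label{rigid}
The subspace $X$ is defined over $k$, and the sum of its conjugates under
$\operatorname{Gal}(k/k_G)$ is direct and contained in $F$. In particular,
\begin{equation}\label{bound}
a\,[k:k_G]\le\dim F\le\dim V.
\end{equation}
\end{proposition}

\begin{proof}
We first show that a linear map $T\colon X\to V$ with $T(X\cap M)\subseteq M$
for all $M\in\A(G)$ is a multiple of the inclusion. Note that
$T(X)\subseteq F$. Let $\Phi\subseteq F^*$ be the set of nonzero restrictions
of roots of $G$. Each $\alpha\in\Phi$ is nonzero on $X$, and
$\alpha\circ T=t_\alpha\,\alpha|_X$ for a scalar $t_\alpha$, its
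\emph{slope}. Put $K_\alpha=X\cap\ker\alpha$, and let $v_\alpha\in F$ be a
normal vector to $\ker\alpha$.

Suppose $\alpha,\beta\in\Phi$ have different slopes and are not orthogonal.
Let $L=\ker\alpha\cap\ker\beta\subseteq F$. The plane $P=F\cap L^\perp$ is a
flat for $Z_L$ acting on $L^\perp$, so it is the sum of its intersections with
the irreducible summands of $L^\perp$. Since $\alpha\not\perp\beta$, it lies
in a single summand. Lemma~\ref{irr}, applied there to $P\cap\ker\alpha$ and
$P\cap\ker\beta$, gives $\gamma=b\alpha+c\beta\in\Phi$ with $bc\ne0$. From
\[
b(t_\alpha-t_\gamma)\alpha|_X+c(t_\beta-t_\gamma)\beta|_X=0
\]
we see that the three slopes are distinct and $K_\alpha=K_\beta=K_\gamma$.

Now let $\delta\in\Phi$ with $K_\delta\ne K_\alpha$. Its slope differs from
those of two of $\alpha,\beta,\gamma$. By the previous paragraph it is
orthogonal to these two, hence to $\alpha$. So every mirror of $G$ contains
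$K_\alpha\ne0$ or $v_\alpha$, contrary to Lemma~\ref{irr}.

Thus forms with different slopes are orthogonal. If $t_\alpha\ne t_\beta$,
every mirror would contain $v_\alpha$ or $v_\beta$, which is again impossible.
So there is just one slope, and $T$ is a multiple of the inclusion.

Give $X$ a $W$-stable $k_W$-form. By tightness, each $X\cap M$ is $X$ or a
mirror of $W$, so the conditions on $T$ are linear equations over $k$. Hence a
nonzero multiple of the inclusion is defined over $k$, and so is its image.
The conjugates of $X$ lie in $F$, which is defined over $k_G$. They are
irreducible modules for the preimage of $W$ in $N_X$ and have distinct
characters, so their sum is direct.
\end{proof}

\subsection*{Missing degrees}

Suppose that the degrees of $W$ are distinct and that the image of $\rho_X$ is
not $\CC[X]^W$. Let $d$ be the least degree in which they differ. It is a
degree of $W$, and we call it the \emph{missing degree}. Let $X_d\subseteq X$
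be a maximal $\zeta_d$-eigenspace for $W$.

\begin{lemma}\label{miss}
With this notation, the following hold.
\begin{enumerate}
\item Each $f\in R$ of degree $d$ restricts to a polynomial in $W$-invariants
of smaller degree. In particular, $f$ vanishes on $X_d$.
\item The number of degrees of $W$ divisible by $d$ is at most the number of
degrees of $G$ that are proper multiples of $d$. The inequality is strict if
$d$ divides every degree of $W$.
\item If $2$ is a degree of $G$, then $d\ne2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, the basic invariant of $W$ of degree $d$ would lie in the
image. By (1), a basic invariant of $G$ vanishes on $X_d$ unless its degree is
a proper multiple of $d$. Lemma~\ref{coord} gives the inequality in (2). If
$X_d=X$ and equality held, that lemma would show that $d$ is not a degree of
$W$. If both $G$ and $W$ have a quadratic invariant, both are real. Then $X$
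is real by Proposition~\ref{rigid}, so the quadratic invariant of $G$ is
nonzero on $X$. This proves (3).
\end{proof}

\section{The groups $G(r,p,n)$}\label{s:inf}

\subsection*{Orbits whose differences are roots}

In this subsection $W$ may be any irreducible reflection group of rank
$a\ge2$, acting on the space $X^*$ that contains its roots.

\begin{proposition}\label{orb}
Let $O=Wv$ with $v\ne0$. Suppose $u-u'$ is a root whenever $u,u'\in O$ are
linearly independent. Then one of the following holds.
\begin{enumerate}
\item[(i)] In some basis $y_1,\dots,y_a$ we have $W=G(m,p',a)$ with $m\ge2$,
and $O=\bigcup_j\mu_my_j$.
\item[(ii)] $W=S_{a+1}$ with $a\ge3$, or $W=I_2(m)$ with $m\ge3$, and $O$ is
the vertex set of a regular simplex, respectively a regular $m$-gon, in a real
form.
\item[(iii)] $v$ is not a root, and $O$ consists of $r_0$ points on each of $l$
lines. The lines depend only on $W$, and $(W,r_0,l)$ is one of
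\[
(B_3,2,4),\quad(H_3,2,6),\quad(G_4,2,4),\quad(G_6,4,4),\quad(G(3,1,2),3,3).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $O$ lies on $a$ lines, these form a system of imprimitivity and (i) holds
\cite[Chapter~2]{LT}. We go through the classification.

\emph{The groups $S_{a+1}$, $a\ge4$.} If $v$ has $a$ equal coordinates, (ii)
holds. Otherwise we may assume $v_1\ne v_2$ and $v_3\ne v_4$. Since
$v-(12)(34)v$ is not a root, $(12)(34)v=-v$. So $v_5=0$ and $v_2=-v_1\ne0$.
The same argument with $(15)(34)$ gives $v_2=0$, a contradiction.

\emph{The groups $G(m,p',a)$, $m\ge2$, $a\ge3$.} A root has one nonzero
coordinate, or two with ratio in $-\mu_m$. Assume $v_1v_2\ne0$. If $v_3=0$,
then $(\zeta_mv_1,0,v_2,v_4,\dots)\in O$ differs from $v$ in three places,
which is impossible. So no coordinate of $v$ is zero, and every nonscalar
diagonal element of $W$ has at most two entries different from $1$. This
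leaves $G(2,2,3)$, $G(2,1,3)$, $G(2,2,4)$, and $G(3,3,3)$. The conjugates of
$\diag(\zeta_m,\zeta_m^{-1},1,\dots)$ show that all $v_j/v_l$ lie in $\mu_m$.
In the first two groups $O$ is a tetrahedron and a cube, respectively. In the
last two it lies on $a$ lines.

\emph{The groups $G(m,p',2)$, $m\ge3$.} These include $S_3$ and $B_2$. Let
$v=(1,z)$ with $z\ne0$. The element $\diag(\zeta_m,\zeta_m^{-1})$ shows that
$z\in\mu_m$. If $p'=m$, then $O$ is a regular $m$-gon. Otherwise take
$\diag(\eta,1)\in W$ with $\eta\ne1$. For
$\xi\in\mu_m\setminus\{1,\eta^{-1}\}$, the element $\diag(\eta\xi,\xi^{-1})$
gives $|1-\eta\xi|=|1-\xi^{-1}|$, whence $\xi^2=\eta^{-1}$. So either
$W=G(3,1,2)$ and $O=\mu_3\times\mu_3$, or $W=G(4,2,2)$ and $O$ lies on two
lines.

\emph{Exceptional groups of rank two.} Here $-1\in W$, and $W$ acts on the
sphere $\mathbb P(X^*)$ by rotations. Its image is the rotation group of an
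icosahedron or an octahedron, or the tetrahedral subgroup of the latter. Roots
give \emph{poles}, that is, vertices, edge midpoints, or face centers of this
polyhedron. If $g\in W\cap\mathrm{SU}_2$ and $g\ne\pm1$, then $1+g$ and $1-g$
induce the two square roots of the rotation induced by $g$. Both carry $[v]$
to a root, unless $[v]$ is on the axis.

If $W\ne G_4,G_6$, every rotation of order three lifts to
$W\cap\mathrm{SU}_2$. So rotations through $120^\circ$ and $60^\circ$ about a
threefold axis missing $[v]$ carry $[v]$ to roots. It follows that $[v]$ is a
pole, and so is its image under the half-turn about such an axis. Choose a
face, with center $c$, so that $[v]$ is one of its vertices, the midpoint of
one of its edges, or the center of an adjacent face. On the great circle
through $c$ and $[v]$, the first two poles in either direction have the
following approximate distances from $c$.
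\[
\begin{array}{lcc}
&\text{towards a vertex}&\text{towards an edge}\\
\text{octahedron}&54.7^\circ,\ 109.5^\circ&35.3^\circ,\ 70.5^\circ\\
\text{icosahedron}&37.4^\circ,\ 69.1^\circ&20.9^\circ,\ 41.8^\circ
\end{array}
\]
So the half-turn about $c$ does not carry $[v]$ to a pole, a contradiction.

The roots of $G_4$ form a tetrahedron $\Delta$ of face centers. Those of
$G_6=\mu_4G_4$ are $\Delta$ and the six vertices. Both groups contain the
quaternion group, so a quarter-turn about a vertex carries $[v]$ to a root.
Hence either $[v]$ is antipodal to a point of $\Delta$, giving (iii), or
$W=G_6$ and $[v]$ is a vertex. In the latter case, take a reflection $s$ of
order three whose fixed line is at distance $\theta\approx54.7^\circ$ from
$[v]$. The eigenvalues of $1+s$ have moduli $2$ and $1$, so $1+s$ halves
$\tan(\theta/2)$. Then $[v+sv]$ is about $29^\circ$ from a face center and is
not a pole.

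\emph{The groups $H_3$, $G_{24}$, $G_{27}$.} These contain $-1$, and their
reflections have order two. They have $15$, $21$, $45$ root lines, each
orthogonal to $2$, $4$, $4$ others. The number $b$ of root lines orthogonal to
$v$ is at most $5$, $4$, $5$. If a root $\alpha$ is neither parallel nor
orthogonal to $v$, then $\beta=v+s_\alpha v$ is a root orthogonal to $\alpha$,
and $-s_\alpha s_\beta$ is a reflection whose root is orthogonal to $\alpha$
and $v$. Thus every root is orthogonal to $v$ or to one of the $b$ lines. This
requires $15\le3b$, $21\le5b$, $45\le5b$, respectively. So $W=H_3$, $b=5$, and
$O$ is an icosahedron.

\emph{The other exceptional groups.} Call independent roots $\alpha,\beta$
\emph{partners} if their span contains no third root line. Partners are
orthogonal. If neither is orthogonal to $v$, then $s_\alpha v-s_\beta v$ is
not a root, so $s_\alpha v$ and $s_\beta v$ are proportional for all choices
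of reflections along $\alpha$ and $\beta$. This forces
$v\in\CC\alpha+\CC\beta$, and both reflections to have order two.

In $G_{25}$ every root $\alpha$, and in $G_{26}$ every root $\alpha$ of a
reflection of order two, has partners of order three spanning $\alpha^\perp$.
So each such $\alpha$ is parallel or orthogonal to $v$. This is impossible,
since their reflections generate an irreducible group.

In $G_{28},\dots,G_{37}$, each root $\alpha$ has $6$, $6$, $15$, $12$, $12$,
$12$, $45$, $15$, $30$, $63$ partner lines, respectively, and the stabilizer
of $\CC\alpha$ is irreducible on $\alpha^\perp$ (see \cite[Appendix~C]{OT} and
\cite[Appendix]{ABDR}). Choose $\alpha$ neither parallel nor orthogonal to
$v$, and let $v'$ be the projection of $v$ to $\alpha^\perp$. Each partner of
$\alpha$ is parallel or orthogonal to $v'$. The partners span $\alpha^\perp$,
so $\CC v'$ is a partner line orthogonal to all the others. The same holds for
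its conjugates under the stabilizer, and these span $\alpha^\perp$. So there
are only $a-1$ partner lines, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{main} for $G(r,p,n)$}

Let $G=G(r,p,n)$ act on $\CC^n$, or on the hyperplane $\sum x_j=0$ if $r=1$.
Assume $\exp(C_X)\subseteq\exp(G)$. We show that either $X$ is an eigenspace
of an element of $G(r,1,n)$, or the image of $\rho_X$ is $\CC[X]^W$. This
suffices, because $G(r,1,n)$ normalizes $G$ and eigenspaces were treated in
\S\ref{s:prelim}.

Put $\ell_j=x_j|_X$. The group $W$ permutes the multiset of forms $\xi\ell_j$,
where $\xi\in\mu_r$ and $1\le j\le n$. Let $S$ be the set of its nonzero
members. By tightness, $\ell_j-\xi\ell_l$ is zero or a root of $W$ whenever
$j\ne l$, and so is $\ell_j$ if $p<r$. In particular, the difference of two
independent elements of $S$ is a root, and Proposition~\ref{orb} applies to
each orbit in $S$.

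\emph{Suppose $S$ contains an orbit $O$ of type \textup{(i)}.} Let
$s=\sum s_jy_j\in S$. If $s_1s_2\ne0$, then $s-\xi y_j$ is a root for all $j$
and all $\xi\in\mu_m$. For $a\ge3$ this fails when $j=3$ and $\xi\ne s_3$. For
$a=2$ it gives $|s_1-\xi|\le|s_2|$, and averaging squares over $\xi$ gives
$|s_1|^2+1\le|s_2|^2$. The same holds with the indices interchanged, which is
absurd. So, say, $s=s_1y_1$, and $s_1\in\mu_m$ because $s-y_2$ is a root.

Thus $S=O$, $r$ divides $m$, and all elements of $S$ have the same
multiplicity. The indices $j$ with $\ell_j$ in a given set $\mu_my_l$ can
therefore be arranged in a cycle $j\mapsto j'$ with
$\zeta_m\ell_j=\eta_j\ell_{j'}$ and $\eta_j\in\mu_r$. Define $g\in G(r,1,n)$
by $(gx)_j=\eta_jx_{j'}$, and $(gx)_j=x_j$ if $\ell_j=0$. Its
$\zeta_m$-eigenspace contains $X$ and has dimension at most $a$, so it is $X$.

We may now assume that no orbit has type (i). Then $W$ determines the type of
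all the orbits in $S$.

\emph{Suppose the orbits are simplices.} If one is $\{y_1,\dots,y_{a+1}\}$,
any other is a multiple of it by a scalar $c$. As $y_1-cy_2$ is a root, $c=1$.
So $S$ is one orbit and $r=1$. The power sums in the $x_j$ restrict to
positive multiples of the power sums in the $y_j$, which generate $\CC[X]^W$.

\emph{Suppose the orbits are polygons.} Write one of largest norm as
$O=\{\xi y_1+\xi^{-1}y_2\mid\xi\in\mu_m\}$. Any $s\in S$ satisfies
$|s_1-\xi|=|s_2-\xi^{-1}|$ for all $\xi\in\mu_m$, so $s_2=\bar s_1$. Thus $S$
lies in the real plane of $O$, and $r\le2$. The lines through a vertex of $O$
in root directions are the tangent to the circumcircle and the chords to the
other vertices. So $S$ has no further point on the circle. If $s\in S$ lies
inside it, then $s-u$ is a root for every $u\in O$, so the chords through $s$
pair off the vertices. Each such chord has equally many vertices on its two
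sides and is a diameter. This gives $s=0$, a contradiction. Hence $S=O$ and
$r\mid m$. The power sums of degrees $2$ and $m$ restrict to positive
multiples of $\sum_{u\in O}u^2$ and $\sum_{u\in O}u^m$, which generate
$\CC[y_1y_2,\,y_1^m+y_2^m]=\CC[X]^W$.

\emph{Suppose the orbits have type \textup{(iii)}.} No element of $S$ is a
root, although $S$ contains distinct proportional elements. Hence $p=r\ge2$
and the $\ell_j$ are pairwise independent. So $n=l$ and $r_0\mid r$. The forms
$\ell_1-\xi\ell_2$ give $r$ root lines, so $r\le4$, $10$, $5$ for $G_4$,
$G_6$, $G(3,1,2)$, respectively. The degrees of $W$ also lie among
$r,2r,\dots,(l-1)r,l$. In each case this forces $r=r_0$, leaving the
following degrees.
\[
\begin{array}{c|ccccc}
W&2,4,6&2,6,10&4,6&4,12&3,6\\ \hline
G&2,4,4,6&2,4,6,6,8,10&2,4,4,6&4,4,8,12&3,3,6
\end{array}
\]
By Lemma~\ref{miss}(2) and (3), no degree can be missing. \qed

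\section{The exceptional groups}\label{s:exc}

\subsection*{The sextic invariant of $G_{34}$}

The group $G_{34}$ is generated by $G(3,3,6)$ and the reflection of order two
in $\sum x_j=0$. Its sextic invariant (cf.\ \cite{CS}) is
\[
f=\sum_jx_j^6-10\sum_{j<l}x_j^3x_l^3-180\,x_1\cdots x_6.
\]
Indeed, the three terms span the sextic invariants of $G(3,3,6)$, and the
coefficients are found by reflecting $(2,1,0,0,0,0)$ and $(3,0,0,0,0,0)$.
Setting $x_4=x_5=x_6=0$ gives the sextic invariant of $G_{26}$ in its usual
model over $\QQ(\omega)$.

\begin{lemma}\label{aniso}
The form $f$ has no nontrivial zero over $\QQ(\omega)$.
\end{lemma}

\begin{proof}
Embed $\QQ(\omega)$ in $\QQ_7$. A primitive vector in $\mathbb Z_7^6$ has the
form $x+7y$, where $x\ne0$ has coordinates in $\mu_6\cup\{0\}$. Let $c$ be the
number of nonzero coordinates of $x$, and put $s=\sum x_j^3$ and
$P=\prod x_j$. Then $f(x)=6c-5s^2-180P$. For $c=1,\dots,5$ the values are
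\[
1;\qquad12,\,-8;\qquad13,\,-27;\qquad24,\,4,\,-56;\qquad25,\,-15,\,-95.
\]
For $c=6$ and $|s|=0,2,4,6$ they are
\[
36(1+5\epsilon),\quad4(4-45\epsilon),\quad-4(11-45\epsilon),\quad
-36(4+5\epsilon)\qquad(\epsilon\in\mu_3).
\]
For $\epsilon=1$ these are prime to $7$. For $\epsilon\ne1$ the four brackets
have norms $21$, $2221$, $2641$, $21$. So $49\nmid f(x)$, and $7\mid f(x)$
only if $(c,|s|)$ is $(4,4)$, $(6,0)$, or $(6,6)$.

For $x_j\ne0$ we have $x_j\partial_jf(x)=36-30x_j^3s-180P$. This is $-84$ in
the first case and $f(x)$ in the other two. In the first case the remaining
derivatives vanish. So if $7\mid f(x)$, then
$f(x+7y)\equiv f(x)\not\equiv0\pmod{49}$.
\end{proof}

\begin{lemma}\label{f4}
Let $Y$ be a flat of $G_{34}$ of type $A_1^2$. Then $C_Y=\mu_3\times W(F_4)$,
and in standard coordinates for $F_4$ the form $f|_Y$ is a nonzero multiple of
\[
\sum_jy_j^6+15\sum_{j<l<m}y_j^2y_l^2y_m^2.
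\]
\end{lemma}

\begin{proof}
We have $C_Y^\rf=W(F_4)$ by \cite[Appendix]{ABDR}. There are $2835$ such
flats, so $|C_Y|=3\cdot1152$, and $\mu_3\subseteq C_Y$. Some mirrors of
$G_{34}$ have normals in $Y$, since there are flats of type $A_1^3$. So we may
choose the coordinate axes of $Y$ to be such normals. Any two of them are
conjugate to the normals of $x_1=x_2$ and $x_3=x_4$, and
$f(u,-u,w,-w,0,0)=12(u^6+w^6)$. Hence $f|_Y$ is nonzero and has no term
$y_1^4y_2^2$. The sextic invariants of $F_4$ are spanned by $(\sum y_j^2)^3$
and $\sum y_j^6+5\sum_{j\ne l}y_j^4y_l^2$, and the formula follows.
\end{proof}

\subsection*{Proof of Theorem \ref{main} for the exceptional groups}

Assume $\exp(C_X)\subseteq\exp(G)$ and $X\ne V$. Then $G$ has rank at least
three, so its degrees are distinct, and so are those of $W$. Write $f_e$ for a
basic invariant of $G$ of degree $e$. We suppose there is a missing degree $d$
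and derive a contradiction. By Lemma~\ref{miss}, $d>2$ and $d$ properly
divides a degree of $G$. The possibilities are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
$G$&degrees&$k_G$&$d$\\ \midrule
$G_{25}$&$6,9,12$&$\QQ(\omega)$&$6$\\
$G_{26}$&$6,12,18$&$\QQ(\omega)$&$6$\\
$G_{27}$&$6,12,30$&$\QQ(\omega,\sqrt5)$&$6$\\
$F_4$&$2,6,8,12$&$\QQ$&$6$\\
$G_{29}$&$4,8,12,20$&$\QQ(i)$&$4$\\
$G_{31}$&$8,12,20,24$&$\QQ(i)$&$8,12$\\
$G_{32}$&$12,18,24,30$&$\QQ(\omega)$&$12$\\
$G_{33}$&$4,6,10,12,18$&$\QQ(\omega)$&$4,6$\\
$G_{34}$&$6,12,18,24,30,42$&$\QQ(\omega)$&$6,12$\\
$E_6$&$2,5,6,8,9,12$&$\QQ$&$6$\\
$E_7$&$2,6,8,10,12,14,18$&$\QQ$&$6$\\
$E_8$&$2,8,12,14,18,20,24,30$&$\QQ$&$8,12$\\ \bottomrule
\end{tabular}
\end{center}
Below, the candidates for the irreducible group $W$ are read off from their
degrees. Recall that $G(m,p',a)$ has degrees $m,2m,\dots,(a-1)m,am/p'$ and,
unless it is dihedral, field $\QQ(\zeta_m)$.

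\medskip
\emph{Case 1: exactly one degree $d'$ of $G$ is a proper multiple of $d$.} By
Lemma~\ref{miss}, $d'$ is not a degree of $W$, and $X_d=\CC v$ is a line on
which only $f_{d'}$ is nonzero. So $gv=\zeta_{d'}v$ for some $g\in G$. By
Proposition~\ref{rigid} we may take $v$ rational over $k(\zeta_d)$. Hence
\begin{equation}\label{field}
\zeta_{d'}\in k(\zeta_d).
\end{equation}
If $a=2$ and $\zeta_{d'}\notin k$, then the conjugates of $v$ over $k$ span
$X$. In that case $g^j$ acts on $X$ as the scalar $\zeta_{d'}^j$ whenever this
scalar lies in $k$.

Let $d=6$ and $d'=12$. The degrees of $W$ lie in $\{2,5,6,8,9\}$, so $W$ is
$I_2(6)$, $G_{12}$, or $G(9,3,2)$. Then $k(\zeta_6)$ lies in
$\QQ(\omega,\sqrt{-2})$ or $\QQ(\zeta_9)$, contrary to \eqref{field}.

Let $d=4$ and $G=G_{33}$. The candidates are $G_4$, $G(6,3,2)$, $G(10,5,2)$,
and $G(18,9,2)$, and \eqref{bound} excludes the last two. So $k=\QQ(\omega)$
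and $g^4$ acts on $X$ as $\omega$. Then $C_X$ contains the reflection group
$\mu_3W$, which is $G_5$ or $G(6,1,2)$. This contradicts $W=C_X^\rf$.

Let $d\in\{8,12\}$ and $d'=24$. The order of each eigenvalue of an element of
$W$ divides a degree of $W$, so \eqref{field} forces $8$ to be a degree of
$W$. Thus $G$ is $G_{31}$ or $E_8$, and $W$ is $I_2(8)$, $G(20,5,2)$, $G_8$,
$G_{13}$, or $G(12,3,2)$, with field $\QQ(\sqrt2)$, $\QQ(\zeta_{20})$,
$\QQ(i)$, $\QQ(\zeta_8)$, or $\QQ(\zeta_{12})$. By \eqref{field} only the last
two remain, and $k=\QQ(\zeta_e)$ where $\{d,e\}=\{8,12\}$. Now $g^{24/e}$ acts
on $X$ as $\zeta_e$, so only $f_e$ and $f_{24}$ are nonzero on $X$. By
Lemma~\ref{coord}, $24$ is a degree of $W$, a contradiction.

\medskip
\emph{Case 2: $G=G_{29}$ and $d=4$.} By Lemma~\ref{miss}, $a=2$ and
$\mathbb P(X)$ is a line on the surface $f_4=0$. This is Mukai's smooth
quartic \cite[\S4]{BS}. Its section by a mirror is smooth, because at a point
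of the mirror $df_4$ is invariant under the reflection. So the section
contains no line, and $Z_X=1$.

By \eqref{bound}, $W$ is $G(4,1,2)$, $G(8,4,2)$, $G(12,6,2)$, or $G_6$. Its
image in $\mathrm{PGL}(X)$ is dihedral of order $8$ or $12$, or tetrahedral,
and so has normalizer of order at most $24$. The order of a scalar in $C_X$
divides two degrees of $G$, hence divides $4$. Therefore $|N_X|\le96$, and the
quartic contains at least $7680/96=80$ lines. This contradicts Segre's theorem
that a smooth complex quartic surface has at most $64$ lines \cite{RS}.

\medskip
In the remaining cases $d=6$. Lemma~\ref{miss}(2) excludes $G_{26}$ and
$G_{27}$, so $G$ is $G_{33}$, $E_7$, or $G_{34}$. A maximal
$\zeta_6$-eigenspace $E\supseteq X_6$ of $G$ is defined over $\QQ(\omega)$,
and $C_E$ is $G_{26}$, $G_{26}$, or $G_{34}$, respectively (see
\cite{Sp,LS2}). The $C_E$-stable $\QQ(\omega)$-forms of $E$ are proportional
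by Schur's lemma. So by Lemma~\ref{aniso}, $f_6$ has no nontrivial
$\QQ(\omega)$-rational zero in $E$. But it vanishes on $X_6$, which is defined
over $k(\omega)$. Hence
\begin{equation}\label{irrat}
k\not\subseteq\QQ(\omega).
\end{equation}
Writing $\nu(Y)$ for the number of mirrors of $G$ containing $Y$, tightness
also gives
\begin{equation}\label{count}
|\A(G)|-\nu(X)=\sum_{K\in\A(W)}\bigl(\nu(K)-\nu(X)\bigr).
\end{equation}

\emph{Case 3: $G=G_{33}$.} By \eqref{bound} and \eqref{irrat}, $W=G(12,4,2)$,
with degrees $6,12$. This contradicts Lemma~\ref{miss}(2).

\medskip
\emph{Case 4: $G=E_7$.} By \eqref{bound} and \eqref{irrat}, $W$ is $H_3$ or
$G_{12}$. Each is transitive on its mirrors. For $H_3$ we have $\dim F\ge6$
and $\nu(X)\le1$, so $15\nmid63-\nu(X)$, contrary to \eqref{count}.

For $G_{12}$ we have $k=\QQ(\sqrt{-2})$, $\dim F\ge4$, and $\nu(X)\le6$. As
$W$ has $12$ mirrors, \eqref{count} gives $\nu(X)=3$ and $\nu(K)=8$ for each
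mirror $K$. The group $Z_K$ fixes $K$ and its complex conjugate, so it has
rank at most five. Its type is therefore $A_1^2A_3$. There is one class of
such parabolic subgroups, represented by the nodes $\{1,2,5,6,7\}$ in
Bourbaki's numbering. So $K$ lies in a flat $Y$ conjugate to that of
$\{2,5,7\}$. For this flat $C_Y=W(F_4)$ and $\rho_Y$ is surjective (the orbit
$(A_1^3)'$ in \cite[Appendix]{ABDR}).

By Lemma~\ref{miss}(1), $f_2$ and $f_6$ vanish on $X$. So the invariants of
$F_4$ of degrees $2$ and $6$ vanish on $K$, and some element of $G$ acts on
$K$ as $i$. This is impossible, since $K$ is defined over $k$ and $i\notin k$.

\medskip
\emph{Case 5: $G=G_{34}$.} Here $f$ vanishes on $X=X_6$. By \eqref{bound} and
\eqref{irrat}, $W$ is one of
\[
G_{27},\quad G_{14},\quad G(12,4,2),\quad G(12,6,3),\quad G(18,6,2).
\]
For $G_{27}$ we have $F=V$, and \eqref{count} would give $45\mid126$.

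For the next three groups, $\operatorname{Gal}(k/k_G)=\{1,\sigma\}$. Let
$X'=X$, or let $X'$ be a coordinate plane of $X$ if $a=3$, and put
$Y=X'\oplus\sigma X'$. Some element of $N_X$ has eigenvalues $\pm i$ on $X'$,
and hence on $\sigma X'$. Its $i$-eigenspace in $Y$ has dimension two, so it
is a maximal $i$-eigenspace of $G$. Moreover, $Y$ is the smallest subspace
defined over $\QQ(\omega)$ containing it. A flat of type $A_1^2$ has the same
description, because $-1$ is a square in $W(F_4)$. By conjugacy of maximal
eigenspaces, $Y$ is such a flat, and Lemma~\ref{f4} applies.

If $W=G_{14}$, then $\sum y_j^2$ restricts to a quadratic semi-invariant of
$W$, which is zero since $W$ is primitive. By Lemma~\ref{f4}, $\sum y_j^2$ and
$f|_Y$ are basic invariants of $F_4$, and both vanish on $X$. So all
$G$-invariants of degree not divisible by $4$ vanish on $X$. By
Lemma~\ref{coord} the degrees of $W$ are $12,24$, a contradiction.

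If $W$ is $G(12,4,2)$ or $G(12,6,3)$, let $t\in N_X$ act on $X'$ as
$\diag(\zeta_{12},\zeta_{12}^{-1})$. Its eigenvalues on $Y$ are the four
primitive twelfth roots of unity. So $t|_Y\in\mu_3\times W(F_4)$ has
determinant $1$ and lies in $W(F_4)$. Thus $X'$, the sum of two complex
conjugate eigenlines, is real in the coordinates $y_j$. But $f|_Y$ has no
nontrivial real zero.

Finally let $W=G(18,6,2)$, with standard basis $e_1,e_2$ of $X$. Then $V$ is
the direct sum of the three conjugates of $X$, and $Z_X=1$. The element
$\diag(1,\omega)$ acts on $V$ with eigenspaces $V_1\ni e_1$ and $V_2\ni e_2$
of dimension three. It is a central element of order three in $Z_{V_1}$, which
must therefore have type $G(3,3,3)$. So we may assume that $V_1$ and $V_2$ are
given by the first and last three coordinates. For $x\in V_1$ and
$x'\in V_2$,
\[
f(x+x')=f(x)+f(x')+B(\phi(x),\phi(x')),
\]
where $\phi(x)=(\sum x_j^3,\,x_1x_2x_3)$ and $B$ is the nondegenerate pairing
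with matrix $\diag(-10,-180)$.

The element $t=\diag(\zeta_9,\zeta_9^{-1})\in W$ preserves $V_1$ and $V_2$ and
normalizes the copy of $G(3,3,3)$ on each. So it acts linearly on the two
targets of $\phi$, preserving $B$. On each $V_j$, the components of $\phi$
together with $f$ are basic invariants of $G(3,3,3)$. Since $f(e_j)=0$, the
vectors $\phi(e_1)$ and $\phi(e_2)$ are nonzero. They are eigenvectors of $t$
with eigenvalues $\omega$ and $\omega^{-1}$.

If $t$ were scalar on the first target, then $\zeta_9^{-1}t|_{V_1}$ would fix
$x_1x_2x_3$ and $\sum x_j^3$. It would then be monomial with entries in
$\mu_3$, and so would fix $f|_{V_1}$. This is impossible, as $t$ fixes $f$ and
$\zeta_9^6\ne1$. So $t$ has a second eigenline in the first target, with
eigenvalue different from $\omega$. The nonzero form $B(\,\cdot\,,\phi(e_2))$
vanishes on that line, and therefore not at $\phi(e_1)$. Hence
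$f(e_1+e_2)\ne0$, a contradiction.

Thus no degree is missing, and Theorem~\ref{main} is proved. \qed

\end{document}
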